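\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\PG}{\textup{PG}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{On the existence of O'Nan configurations in\\ nonclassical unitals in $\PG(2,q^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every nonclassical unital in $\PG(2,q^2)$ contains an O'Nan configuration, which confirms Piper's conjecture for these unitals. More precisely, a point of a unital in $\PG(2,q^2)$, $q>2$, lies in no O'Nan configuration if and only if the unital is an ovoidal Buekenhout-Metz unital with that point as special point.
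\end{abstract}

\section{Introduction}

A $2$-$(n^3+1,n+1,1)$ design is called a unital of order $n$. By a unital in $\PG(2,q^2)$ we mean a set $\cU$ of $q^3+1$ points that has either $1$ or $q+1$ points on every line. The lines of these two kinds are the tangents and the secants of $\cU$, and the secants induce a unital of order $q$ on $\cU$. The basic example is the set of absolute points of a unitary polarity, which is called a classical unital.

Nonclassical unitals exist in $\PG(2,q^2)$ for every $q>2$ by the work of Buekenhout \cite{Bu} and Metz \cite{Me}. Their examples come from cones over ovoids and are known as ovoidal Buekenhout-Metz unitals. It is a long-standing problem whether $\PG(2,q^2)$ contains any other unital. We refer to \cite{BE} for the background.

An \textbf{O'Nan configuration} in $\cU$ consists of four lines, no three concurrent, whose six intersection points all belong to $\cU$. O'Nan \cite{ON} showed that a classical unital has no such configuration, and Piper \cite{Pi} conjectured that every other unital has one. Wilbrink \cite{Wi} characterized the classical unitals by the absence of O'Nan configurations together with additional conditions on the blocks; see also \cite{Hui,HW}. In the other direction, Feng and Li \cite{FL} constructed O'Nan configurations in the nonclassical ovoidal Buekenhout-Metz unitals that arise from elliptic quadrics and from Tits ovoids. Jackson and Wild then found triple O'Nan configurations \cite{JW1} and Fano planes \cite{JW2} in unitals of these families. All these constructions start from explicit equations of the unital. To our knowledge, Piper's conjecture has remained open for general unitals in $\PG(2,q^2)$.

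In this paper, we prove Piper's conjecture for all unitals in $\PG(2,q^2)$, with no assumption on their equations or their groups. It is in fact enough to exclude the O'Nan configurations through two points. In Section 2, we collect the known results and two elementary lemmas that we need. In Section 3, we show that a unital with one point lying in no O'Nan configuration is an ovoidal Buekenhout-Metz unital (Theorem \ref{point}). In Section 4, we deduce that a nonclassical unital has at most one such point (Theorem \ref{piper}). This contains the existence theorems of \cite{FL}, and it also covers unitals and ovoids that may be unknown at present.

\section{Preliminaries}

Let $q>2$ be a prime power. We write $F=\F_{q^2}$ and $I=F\setminus\{0,1\}$, and we fix a nontrivial additive character $\chi$ of $F$. For a function $g:F\to\mathbb C$, Parseval's identity reads
\[
\sum_{\xi\in F}\Big|\sum_{c\in F}g(c)\chi(\xi c)\Big|^2=q^2\sum_{c\in F}|g(c)|^2 .
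\]
If $g$ is a function and $L$ is a subset of its domain, then $g[L]$ denotes $\sum_{z\in L}g(z)$.

Let $\cU$ be a unital in $\PG(2,q^2)$. Each point of $\cU$ lies on one tangent and $q^2$ secants, and each point outside $\cU$ lies on $q+1$ tangents. A Baer subline is an image of $\F_q\cup\{\infty\}$ under a projectivity. We say that an O'Nan configuration \emph{contains} a point if this point is one of its six intersection points.

In the Bruck-Bose model, $\PG(2,q^2)$ is represented in $\PG(4,q)$, and the points at infinity are the lines of a regular spread of a hyperplane $\Sigma_\infty$. A cone over an ovoid of a $3$-space that meets $\Sigma_\infty$ precisely in a spread line represents a unital. This is an \emph{ovoidal Buekenhout-Metz unital}, and the spread line represents its \emph{special point}. The ovoid is arbitrary in this definition.

We use three known results. The formulations of the last two are those of \cite[Theorems 1.1 and 1.2]{RV}.

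\begin{lemma}[{\cite[Lemma 7.42]{BE}}]\label{special}
The special point of an ovoidal Buekenhout-Metz unital in $\PG(2,q^2)$, $q>2$, is contained in no O'Nan configuration.
\end{lemma}

\begin{thm}[\cite{COP,QC}]\label{baer}
Let $P$ be a point of a unital $\cU$ in $\PG(2,q^2)$, $q>2$. If every secant through $P$ meets $\cU$ in a Baer subline, then $\cU$ is an ovoidal Buekenhout-Metz unital with special point $P$.
\end{thm}

\begin{thm}[\cite{BQ}]\label{onemore}
Let $\cU$ be an ovoidal Buekenhout-Metz unital in $\PG(2,q^2)$ with special point $P$. If some secant not through $P$ meets $\cU$ in a Baer subline, then $\cU$ is classical.
\end{thm}

The next lemma is the standard variance computation in an affine plane.

\begin{lemma}\label{lines}
Let $g:F^2\to\mathbb R$ satisfy $g[F^2]=0$. Then $\sum_L g[L]^2=q^2\sum_{z\in F^2}g(z)^2$, where $L$ runs over all lines of the affine plane $F^2$.
\end{lemma}
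\begin{proof}
A point is on $q^2+1$ lines and two distinct points are on one line. Hence the left hand side equals $q^2\sum_z g(z)^2+g[F^2]^2$.
\end{proof}

We shall also need an inequality between real numbers.

\begin{lemma}\label{real}
Let $a,b,s,\sigma\in[0,1]$ with $b^2\le\sigma$ and $\frac23a^2\le s\le a^2$. Then
\[
s(s-\sigma)\le\sigma(a^2-b^2)+4(a-b)^2 .
\]
\end{lemma}
\begin{proof}
Suppose first that $a\ge b$. The claim is clear if $s\le\sigma$. Otherwise $0<s-\sigma\le a^2-b^2$, and
\[
s(s-\sigma)=\sigma(s-\sigma)+(s-\sigma)^2\le\sigma(a^2-b^2)+(a+b)^2(a-b)^2,
\]
which suffices because $a+b\le2$.

Now suppose that $a<b$. Put $w=a/b<1$ and $y=s/b^2\in[\frac23w^2,w^2]$. Since $s^2\le\sigma b^2y^2$, we have
\[
s(s-\sigma)-\sigma(a^2-b^2)\le\sigma b^2\,\psi(y),\qquad \psi(y):=y^2-y+1-w^2 .
\]
It is thus enough to prove $\psi(y)\le4(1-w)^2$, and by convexity we only check the two endpoints. We have $\psi(w^2)=(1-w^2)^2\le4(1-w)^2$ and $\psi(\frac23w^2)=1-\frac53w^2+\frac49w^4$. If $w^2\ge\frac35$, the latter is at most $(1-w^2)^2$. If $w^2<\frac35$, it is at most $1-\frac75w^2$, and
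\[
4(1-w)^2-\Big(1-\frac75w^2\Big)=\frac{27}{5}w^2-8w+3
\]
is positive, since its discriminant is negative.
\end{proof}

\section{Points contained in no O'Nan configuration}

Our goal in this section is the following converse of Lemma \ref{special}.

\begin{thm}\label{point}
Let $P$ be a point of a unital $\cU$ in $\PG(2,q^2)$, $q>2$. If no O'Nan configuration of $\cU$ contains $P$, then every secant through $P$ meets $\cU$ in a Baer subline. Consequently, $\cU$ is an ovoidal Buekenhout-Metz unital with special point $P$.
\end{thm}

The second assertion follows from the first by Theorem \ref{baer}. For the rest of the section, we assume that no O'Nan configuration contains $P$. We choose coordinates such that $P=(0,1,0)$ and the tangent at $P$ is the line at infinity. Then $\cU^*=\cU\setminus\{P\}$ is a set of $q^3$ affine points $(x,y)$, and the secants through $P$ are the vertical lines. Hence each of the sets
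\[
A_x=\{y\in F:(x,y)\in\cU^*\},\qquad x\in F,
\]
has size $q$. Let $\cL$ be the set of the $q^4$ nonvertical affine lines, where the line $y=mx+c$ is identified with the pair $(m,c)$. For $Y\in\cU^*$, let $\ell_Y$ be the tangent at $Y$, and put $\cT=\{\ell_Y:Y\in\cU^*\}\subseteq\cL$. Then $|\cT|=q^3$, and $\cT$ has exactly $q$ lines of each slope. Every line of $\cL\setminus\cT$ has $q+1$ points in $\cU^*$.

For $\alpha\in I$, $(x,y)\in F^2$ and $\ell\in\cL$, define
\[
r_\alpha(x,y)=\big|\{(a,b)\in A_x^2:\ \alpha a+(1-\alpha)b=y\}\big|,\qquad n_\alpha(\ell)=r_\alpha[\ell].
\]
Note that $1\le r_\alpha(Y)\le q$ for $Y\in\cU^*$, and that
\begin{equation}\label{rowsum}
\sum_{c\in F}n_\alpha(m,c)=q^4\qquad\text{for each }m\in F .
\end{equation}

Geometrically, $n_\alpha(\ell)$ is the number of affine points shared by $\cU$ and its image under a homology with center $P$ and axis $\ell$. Our strategy is to show that $-n_\alpha$ is, up to a constant and a small error, a nonnegative function supported on $\cT$. Nonnegativity bounds the Fourier coefficients of this function, and we compare this bound with a direct evaluation of the Fourier coefficients of $n_\alpha$. Unless stated otherwise, $\alpha$ runs over $I$ in all sums.

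\subsection{Counting in the pencil of a point}

Fix $Y=(x_0,y_0)\in\cU^*$, and let $m_0$ be the slope of $\ell_Y$. For $u\in F$, let $\ell_{Y,u}$ be the line through $Y$ with slope $m_0+u$, and set
\[
C_u=\{x\in F\setminus\{x_0\}:\ y_0+(m_0+u)(x-x_0)\in A_x\}.
\]
Thus $C_u$ records the secants through $P$ that meet $\ell_{Y,u}$ in a point of $\cU\setminus\{Y\}$. Such sets of blocks also underlie the approach of Wilbrink \cite{Wi}. We have $C_0=\emptyset$ and $|C_u|=q$ for $u\ne0$, and each $x\ne x_0$ belongs to exactly $q$ of these sets. If $u\neq v$ and $C_u\cap C_v$ had two elements, then $\ell_{Y,u}$, $\ell_{Y,v}$ and the two corresponding vertical lines would form an O'Nan configuration containing $P$. Therefore
\[
D_Y(u,v):=1-|C_u\cap C_v|\in\{0,1\}\quad\text{on}\quad\Omega:=\{(u,v)\in F^2:uv(u-v)\ne0\}.
\]
We put $D_Y=0$ outside $\Omega$. The lines of the $(u,v)$-plane are
\[
L_{\alpha,w}:\ \alpha u+(1-\alpha)v=w\quad(\alpha,w\in F),\qquad M_d:\ u-v=d\quad(d\in F),
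\]
and $\Omega$ is the disjoint union of the sets $L_{\alpha,0}\setminus\{(0,0)\}$ with $\alpha\in I$. For $\alpha\in I$, define $t_\alpha:\cL\to[0,1]$ by
\[
t_\alpha(\ell_Y)=\frac{D_Y[L_{\alpha,0}]}{q^2-1}\quad(Y\in\cU^*),\qquad t_\alpha=0\ \text{ on }\cL\setminus\cT .
\]
Finally, let $G_Y=D_Y-t_\alpha(\ell_Y)$ on $L_{\alpha,0}\setminus\{(0,0)\}$ for each $\alpha\in I$, and let $G_Y=0$ outside $\Omega$. Then $G_Y$ has sum zero on every line through the origin. As $D_Y$ takes only the values $0$ and $1$, we also have
\begin{equation}\label{Gnorm}
\sum_{u,v}G_Y(u,v)^2=(q^2-1)\sum_\alpha t_\alpha(\ell_Y)\big(1-t_\alpha(\ell_Y)\big).
\end{equation}

The sums of $G_Y$ on the lines $M_d$ involve the differences in the sets $A_x$. Let $\rho_x(z)$ be the number of $(a,b)\in A_x^2$ with $a-b=z$, and put
\[
\rho(z)=q^{-2}\sum_{x\in F}\rho_x(z),\qquad\varphi(x,z)=\rho_x(z)-\rho(z).
\]

\begin{lemma}\label{local}
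Let $Y=(x_0,y_0)\in\cU^*$ and $w,d\in F$. Then the following hold.
\begin{enumerate}
\item[(a)] $\sum_\alpha t_\alpha(\ell_Y)=q-2$ and $G_Y[L_{0,w}]=G_Y[L_{1,w}]=0$.
\item[(b)] $n_\alpha(\ell_{Y,w})+q^2t_\alpha(\ell_{Y,w})=q^2-1+r_\alpha(Y)+t_\alpha(\ell_Y)-G_Y[L_{\alpha,w}]$ for $\alpha\in I$.
\item[(c)] $G_Y[M_d]=-\sum_{x\in F}\varphi\big(x,d(x-x_0)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We repeatedly use that a line missing the origin meets $L_{\beta,0}\setminus\{(0,0)\}$ in exactly one point, unless it is parallel to $L_{\beta,0}$.

(a) Let $w\ne0$. Each of the $q$ elements of $C_w$ lies in $q-1$ further sets $C_v$, so
\[
D_Y[L_{1,w}]=(q^2-2)-q(q-1)=q-2 .
\]
Summing over $w\neq0$ gives $D_Y[\Omega]=(q^2-1)(q-2)$, which is the first claim. It follows that $G_Y[L_{1,w}]=q-2-\sum_\beta t_\beta(\ell_Y)=0$. The same argument applies to $L_{0,w}$, and the case $w=0$ is trivial.

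(b) For $x\ne x_0$, write the elements $a,b\in A_x$ as $a=y_0+(m_0+u)(x-x_0)$ and $b=y_0+(m_0+v)(x-x_0)$. The point $(x,\alpha a+(1-\alpha)b)$ is on $\ell_{Y,w}$ if and only if $(u,v)\in L_{\alpha,w}$. Hence
\[
n_\alpha(\ell_{Y,w})=r_\alpha(Y)+\sum_{(u,v)\in L_{\alpha,w}}|C_u\cap C_v| .
\]
For $w=0$, the last sum equals $(q^2-1)(1-t_\alpha(\ell_Y))$, as required. For $w\ne0$, the line $L_{\alpha,w}$ consists of the point $(w,w)$, two points with $uv=0$, and $q^2-3$ points of $\Omega$. So the sum equals $q+q^2-3-D_Y[L_{\alpha,w}]$. By (a), we have $D_Y[L_{\alpha,w}]=G_Y[L_{\alpha,w}]+q-2-t_\alpha(\ell_Y)$. The claim follows since $t_\alpha(\ell_{Y,w})=0$.

(c) Observe that $\varphi(x,0)=0$, so both sides vanish for $d=0$. For $d\ne0$, the line $M_d$ consists of two points with $uv=0$ and $q^2-2$ points of $\Omega$. With the substitution used in (b), we get
\[
G_Y[M_d]=q^2-2-\sum_{(u,v)\in M_d}|C_u\cap C_v|-(q-2)=q^2-q-\sum_{x\ne x_0}\rho_x\big(d(x-x_0)\big).
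\]
It remains to note that $\sum_{x\ne x_0}\rho(d(x-x_0))=\sum_{z\ne0}\rho(z)=q^2-q$.
\end{proof}

Let $\tau_\alpha=q^{-3}t_\alpha[\cT]\in[0,1]$ be the mean of $t_\alpha$ on $\cT$, so that $\sum_\alpha\tau_\alpha=q-2$. The error term mentioned above is the function
\begin{equation}\label{eta}
\eta_\alpha=n_\alpha+q^2t_\alpha-q^2-q\tau_\alpha
\end{equation}
on $\cL$. We have $\eta_\alpha[\cL]=0$ by Eqn.~\eqref{rowsum}. Lemma \ref{local}(b) says that
\begin{equation}\label{etaY}
\eta_\alpha(\ell_Y)=r_\alpha(Y)-1+t_\alpha(\ell_Y)-q\tau_\alpha,\qquad
\eta_\alpha(\ell_{Y,w})=\eta_\alpha(\ell_Y)-G_Y[L_{\alpha,w}].
\end{equation}
Since $G_Y[F^2]=0$, summation over $w$ yields
\begin{equation}\label{pencil}
\sum_{w\in F}\eta_\alpha(\ell_{Y,w})=q^2\eta_\alpha(\ell_Y).
\end{equation}
Adding these equations for all $Y\in\cU^*$, we obtain $(q+1)\eta_\alpha[\cL]-q\eta_\alpha[\cT]=q^2\eta_\alpha[\cT]$. Together with Eqn.~\eqref{etaY}, this shows that
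\begin{equation}\label{means}
\eta_\alpha[\cT]=0,\qquad\sum_{Y\in\cU^*}\big(r_\alpha(Y)-1\big)=q^3(q-1)\tau_\alpha .
\end{equation}

By a \emph{triple} we mean an ordered triple of distinct points $(x,a),(x,b),(x,y)$ of $\cU^*$ on a vertical line. Its \emph{ratio} is $(y-b)/(a-b)\in I$. By Eqn.~\eqref{means}, there are exactly $q^3(q-1)\tau_\alpha$ triples with ratio $\alpha$. Permuting the points of a triple, we see that
\begin{equation}\label{sym}
\tau_\alpha=\tau_{1-\alpha}=\tau_{1/\alpha}.
\end{equation}
The quantity that we want to control is
\[
\delta=\sum_\alpha\tau_\alpha(1-\tau_\alpha)=q-2-\sum_\alpha\tau_\alpha^2\ \ge0 .
\]

\begin{lemma}\label{reduce}
If $\delta=0$, then every secant through $P$ meets $\cU$ in a Baer subline.
\end{lemma}
\begin{proof}
Each $\tau_\alpha$ is $0$ or $1$, so $K=\{0,1\}\cup\{\alpha\in I:\tau_\alpha=1\}$ has $q$ elements, and the ratio of every triple lies in $K$. For any distinct $a,b\in A_x$ we thus have $A_x\subseteq b+(a-b)K$, and equality holds by comparing sizes. If $\beta\in K\setminus\{0\}$, then we may replace $a$ by $b+(a-b)\beta$, which gives $\beta K=K$. Hence $K\setminus\{0\}$ is the subgroup of order $q-1$ of the cyclic group $F^*$. It follows that $K=\F_q$ and $A_x=b+(a-b)\F_q$.
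\end{proof}

To prove that $\delta=0$, we introduce four further quantities:
\begin{align*}
\eps&=q^{-2}\sum_\alpha\sum_{\ell\in\cT}t_\alpha(\ell)\big(1-t_\alpha(\ell)\big),&
H&=q^{-6}\sum_\alpha\sum_{\ell\in\cL}\eta_\alpha(\ell)^2,\\
\Delta&=q^{-4}\sum_{x,z\in F}\varphi(x,z)^2,&
\kappa&=-2q^{-4}\sum_\alpha\sum_{\ell\in\cT}\eta_\alpha(\ell)t_\alpha(\ell).
\end{align*}
The first three are nonnegative. It is immediate from the definitions that
\begin{equation}\label{tsq}
\sum_\alpha\sum_{\ell\in\cT}t_\alpha(\ell)^2=q^3(q-2)-q^2\eps,\qquad
\sum_\alpha\sum_{\ell\in\cT}\big(t_\alpha(\ell)-\tau_\alpha\big)^2=q^3\delta-q^2\eps .
\end{equation}

\begin{lemma}\label{error}
We have $\sum_\alpha\sum_{\ell\in\cT}\eta_\alpha(\ell)^2\le q^4H$ and $\eps\ge q(H+\Delta)$.
\end{lemma}
\begin{proof}
Regard $\cL$ as the affine plane with coordinates $(m,c)$. For each $Y\in\cU^*$, the members of $\cL$ through $Y$ form a line of this plane, and these lines are distinct. Lemma \ref{lines} and Eqn.~\eqref{pencil} therefore give $q^4\sum_{\cT}\eta_\alpha^2\le q^2\sum_{\cL}\eta_\alpha^2$. This proves the first inequality.

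Next we apply Lemma \ref{lines} to $G_Y$ and sum over $Y\in\cU^*$. By Eqn.~\eqref{Gnorm} and Lemma \ref{local}(a), the result is
\begin{equation}\label{main}
q^4(q^2-1)\eps=\sum_Y\sum_{d\in F}G_Y[M_d]^2+\sum_\alpha\sum_Y\sum_{w\in F}G_Y[L_{\alpha,w}]^2 .
\end{equation}
The function $\varphi$ has sum zero on the horizontal and vertical lines of the $(x,z)$-plane. Each of the other lines has a unique equation $z=d(x-x_0)$ with $d\ne0$, and each $x_0$ is the abscissa of $q$ points of $\cU^*$. By Lemmas \ref{local}(c) and \ref{lines}, the first sum in Eqn.~\eqref{main} equals $q\cdot q^2\sum\varphi^2=q^7\Delta$.

For the second sum, Eqns.~\eqref{etaY} and \eqref{pencil} give
\[
\sum_wG_Y[L_{\alpha,w}]^2=\sum_w\eta_\alpha(\ell_{Y,w})^2-q^2\eta_\alpha(\ell_Y)^2 .
\]
When $Y$ runs over $\cU^*$, each tangent occurs once among the lines $\ell_{Y,w}$, and each secant in $\cL$ occurs $q+1$ times. So the second sum in Eqn.~\eqref{main} equals
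\[
(q+1)\sum_\alpha\Big(\sum_{\cL}\eta_\alpha^2-q\sum_{\cT}\eta_\alpha^2\Big)\ge(q+1)(q^6-q^5)H=q^5(q^2-1)H .
\]
Hence $\eps\ge qH+\frac{q^3}{q^2-1}\Delta\ge q(H+\Delta)$.
\end{proof}

\begin{lemma}\label{cross}
Put $\mu=\sum_\alpha\min(\tau_\alpha,1-\tau_\alpha)^2$. Then
\[
\kappa\le2\sqrt{\delta H/q}\qquad\text{and}\qquad\kappa\le\frac2q\big((q-1)\mu-\delta\big)+\frac{2\eps}{q^2}.
\]
\end{lemma}
\begin{proof}
Since $\eta_\alpha[\cT]=0$, we may replace $t_\alpha$ by $t_\alpha-\tau_\alpha$ in the definition of $\kappa$. The Cauchy-Schwarz inequality, Eqn.~\eqref{tsq} and Lemma \ref{error} then give $\kappa\le2q^{-4}\sqrt{q^4H\cdot q^3\delta}$, which is the first bound.

For the second, put $\nu_\alpha(\ell_Y)=(r_\alpha(Y)-1)/(q-1)$. By Eqn.~\eqref{means}, both $\nu_\alpha$ and $t_\alpha$ are functions $\cT\to[0,1]$ with mean $\tau_\alpha$. Hence the number
\[
\sum_{\cT}(\nu_\alpha-\tau_\alpha)(t_\alpha-\tau_\alpha)=\sum_{\cT}\nu_\alpha t_\alpha-q^3\tau_\alpha^2=\sum_{\cT}(1-\nu_\alpha)(1-t_\alpha)-q^3(1-\tau_\alpha)^2
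\]
is at least $-q^3\min(\tau_\alpha,1-\tau_\alpha)^2$. On $\cT$ we have $\eta_\alpha=(q-1)(\nu_\alpha-\tau_\alpha)+(t_\alpha-\tau_\alpha)$ by Eqn.~\eqref{etaY}. Using Eqn.~\eqref{tsq}, we conclude that $-\frac12q^4\kappa\ge-q^3(q-1)\mu+q^3\delta-q^2\eps$.
\end{proof}

\subsection{Character sums}

For $x,\xi\in F$, put
\[
\widehat A_x(\xi)=\sum_{a\in A_x}\chi(\xi a),\qquad s_x(\xi)=q^{-2}|\widehat A_x(\xi)|^2\in[0,1],\qquad s(\xi)=q^{-2}\sum_{x\in F}s_x(\xi).
\]
Clearly $s_x(0)=1$ and $s_x(-\xi)=s_x(\xi)$. By Parseval's identity, $\sum_{\xi\ne0}s_x(\xi)=q-1$. Define
\[
h=q^{-2}\sum_{x\in F}\sum_{\xi\ne0}s_x(\xi)\big(1-s_x(\xi)\big)\ \ge0 .
\]
Since $s_x(\xi)-s(\xi)=q^{-2}\sum_z\varphi(x,z)\chi(\xi z)$, we have $q^{-2}\sum_x\sum_{\xi\neq0}(s_x(\xi)-s(\xi))^2=\Delta$. Consequently,
\begin{equation}\label{smoments}
\sum_{\xi\ne0}s(\xi)=q-1,\qquad\sum_{\xi\ne0}s(\xi)^2=q-1-h-\Delta .
\end{equation}

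For a family $f=(f_\alpha)_{\alpha\in I}$ of real functions on $\cL$ and $\xi\in F$, let $\widehat f(\xi)\in\mathbb C^{I\times F}$ be the vector whose $(\alpha,m)$-entry is
\[
\sum_{c\in F}f_\alpha(m,c)\chi(\xi c/\alpha).
\]
With the Euclidean norm, we have $\sum_\xi\|\widehat f(\xi)\|^2=q^2\sum_\alpha\sum_{\cL}f_\alpha^2$. We apply this to the families $n$, $t$ and $\eta$, and write
\[
N_\xi=q^{-8}\|\widehat n(\xi)\|^2,\qquad T_\xi=q^{-4}\|\widehat t(\xi)\|^2,\qquad H_\xi=q^{-8}\|\widehat\eta(\xi)\|^2 .
\]
In particular, $\sum_\xi H_\xi=H$.

\begin{lemma}\label{fourier}
For $\xi\ne0$, we have $N_\xi=q^{-2}\sum_x s_x(\xi)\big(q-1-s_x(\xi)\big)$. Moreover,
\begin{equation}\label{balance}
h+\eps=\delta+H+\kappa .
\end{equation}
\end{lemma}
\begin{proof}
By the definition of $n_\alpha$, the $(\alpha,m)$-entry of $\widehat n(\xi)$ is
\[
\sum_{x\in F}\chi(-\xi mx/\alpha)\,\widehat A_x(\xi)\,\widehat A_x\big(\xi(\alpha^{-1}-1)\big).
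\]
Let $\xi\ne0$. By Parseval's identity, the sum over $m$ of the squared absolute values of these entries is $q^6\sum_xs_x(\xi)\,s_x(\xi(\alpha^{-1}-1))$. As $\alpha$ runs over $I$, the element $\xi(\alpha^{-1}-1)$ runs over $F\setminus\{0,-\xi\}$. This gives the formula for $N_\xi$, and hence
\begin{equation}\label{Nsum}
\sum_{\xi\ne0}N_\xi=(q-1)(q-2)+h .
\end{equation}
By Eqn.~\eqref{rowsum}, the left hand side equals $q^{-6}\sum_\alpha\sum_{\cL}(n_\alpha-q^2)^2$. We expand this sum using $n_\alpha-q^2=\eta_\alpha-(q^2t_\alpha-q\tau_\alpha)$. The squares of the $\eta_\alpha$ contribute $H$, and the mixed terms contribute $\kappa$ because $\eta_\alpha[\cL]=0$. By Eqn.~\eqref{tsq}, the remaining terms contribute
\[
q^{-2}\sum_\alpha\sum_{\cT}t_\alpha^2-\sum_\alpha\tau_\alpha^2=(q-1)(q-2)-\eps+\delta .
\]
A comparison with Eqn.~\eqref{Nsum} proves Eqn.~\eqref{balance}.
\end{proof}

The next lemma exploits the nonnegativity of the functions $t_\alpha$.

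\begin{lemma}\label{key}
Suppose that $q\ge4$. Then there is $\sigma\in[0,1]$ such that $\sigma\le1-\frac{\delta-H}{q-2}$ and
\[
\delta+(q-2)(\eps-\Delta)\le(2q-1)H+(q-2+\sigma)\kappa .
\]
\end{lemma}
\begin{proof}
The entries of $\widehat t(0)$ lie in $[0,q]$ and add up to $q^3(q-2)$, so $T_0\le q-2$. Put $\sigma=T_0/(q-2)\in[0,1]$. By Eqns.~\eqref{rowsum} and \eqref{eta}, the $(\alpha,m)$-entry of $\widehat\eta(0)$ is $q^2\big(\sum_ct_\alpha(m,c)-q\tau_\alpha\big)$. As $q\tau_\alpha$ is the mean of $\sum_ct_\alpha(m,c)$ over $m$, we get $H_0=T_0-\sum_\alpha\tau_\alpha^2$, that is,
\begin{equation}\label{T0}
T_0=q-2-\delta+H_0 .
\end{equation}
Since $H_0\le H$, this gives the stated bound on $\sigma$. We also have $\sum_\xi T_\xi=q(q-2)-\eps$ by Eqn.~\eqref{tsq}. Combining this with Eqns.~\eqref{balance}--\eqref{T0}, we find that
\begin{equation}\label{NT}
\sum_{\xi\ne0}(N_\xi-T_\xi)=h+\eps-\delta+H_0=H+H_0+\kappa .
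\end{equation}

Now fix $\xi\ne0$, and let $a=\sqrt{N_\xi/(q-2)}$ and $b=\sqrt{T_\xi/(q-2)}$. Because $t_\alpha\ge0$, each entry of $\widehat t(\xi)$ is bounded in absolute value by the corresponding entry of $\widehat t(0)$. Hence $b^2\le\sigma$. Lemma \ref{fourier} and $0\le s_x(\xi)\le1$ show that
\[
N_\xi\le q-2,\qquad(q-2)s(\xi)\le N_\xi\le(q-1)s(\xi).
\]
Thus $a\le1$, and $\frac23a^2\le s(\xi)\le a^2$ since $q\ge4$. Finally, $\widehat\eta(\xi)=\widehat n(\xi)+q^2\widehat t(\xi)$ by Eqn.~\eqref{eta}, so $(q-2)(a-b)^2\le H_\xi$ by the triangle inequality. Lemma \ref{real} now yields
\[
(q-2)s(\xi)^2-T_0\,s(\xi)\le\sigma(N_\xi-T_\xi)+4H_\xi .
\]
We sum over $\xi\ne0$ and use Eqns.~\eqref{smoments}, \eqref{T0} and \eqref{NT} to obtain
\[
(q-1)(\delta-H_0)-(q-2)(h+\Delta)\le\sigma(H+H_0+\kappa)+4(H-H_0).
\]
After $h$ is eliminated by means of Eqn.~\eqref{balance}, this becomes
\[
\delta+(q-2)(\eps-\Delta)\le(q+2+\sigma)H+(q-5+\sigma)H_0+(q-2+\sigma)\kappa .
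\]
The first two terms on the right add up to at most $(q+3)H+(q-4)H_0\le(2q-1)H$.
\end{proof}

We are now ready to prove that $\delta=0$. The orders $3$ and $4$ are treated separately.

\subsection{The case $q\ge5$}

Lemma \ref{error} gives $\eps-\Delta\ge qH$. By Lemma \ref{key} and the first bound in Lemma \ref{cross},
\[
\delta+(q^2-4q+1)H\le2(q-1)\sqrt{\delta H/q}\le\frac{q-1}{q}\,(\delta+qH).
\]
Since $q^2-4q+1\ge q$ for $q\ge5$, the left hand side is at least $\delta+qH$. This forces $\delta+qH=0$, so $\delta=0$.

\subsection{The case $q=4$}

The group generated by $\alpha\mapsto1-\alpha$ and $\alpha\mapsto1/\alpha$ has three orbits on $I$, namely $\F_4\setminus\F_2$ and two orbits of size $6$. By Eqn.~\eqref{sym}, $\tau_\alpha$ is constant on each orbit. Denote its values by $1-\theta$, $\theta_1/3$ and $\theta_2/3$ respectively. From $\sum_\alpha\tau_\alpha=2$ we get $\theta_1+\theta_2=\theta\le1$. Therefore
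\begin{align*}
\delta-2\mu&=2\theta(1-\theta)-4\min(\theta,1-\theta)^2+2\theta_1(1-\theta_1)+2\theta_2(1-\theta_2)\\
&\ge4\theta(1-\theta)-4\min(\theta,1-\theta)^2\ \ge\ 0 .
\end{align*}
The second bound in Lemma \ref{cross} then gives $\kappa\le\frac14\delta+\frac18\eps$. By Lemma \ref{error}, we have $H+\Delta\le\frac14\eps$. It follows from Eqn.~\eqref{balance} that $\eps\le\delta+H+\kappa\le\frac54\delta+\frac38\eps$, that is,
\begin{equation}\label{four}
\eps\le2\delta .
\end{equation}
Assume that $\delta>0$. Then $H\le\frac12\delta<\delta$, so the number $\sigma$ in Lemma \ref{key} is smaller than $1$. That lemma now shows that
\[
\delta+2\eps<7H+2\Delta+3\Big(\frac14\delta+\frac18\eps\Big)\le\frac34\delta+\frac{17}8\eps .
\]
Hence $\eps>2\delta$, which contradicts \eqref{four}. We conclude that $\delta=0$.

\subsection{The case $q=3$}

Here the orbits on $I$ are $\{-1\}$ and a single orbit of size $6$. Write $\tau_{-1}=1-\theta$. Then $\tau_\alpha=\theta/6$ for $\alpha\ne-1$, so
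\[
\delta=2\theta-\frac76\theta^2,\qquad\mu=\min(\theta,1-\theta)^2+\frac16\theta^2\le\frac12\theta+\frac16\theta^2 .
\]
If $A_x$ is a coset of an additive subgroup, then all six of its triples have ratio $-1$, and otherwise none of them has. As there are $54(1-\theta)$ triples with ratio $-1$, exactly $9\theta$ of the nine sets $A_x$ are not cosets. For a coset, $s_x$ takes only the values $0$ and $1$. Any other $A_x$ is a translate of a set $\{0,a,b\}$ with $a,b$ linearly independent over $\F_3$. In that case $(\chi(\xi a),\chi(\xi b))$ runs over all pairs of cube roots of unity, so $s_x(\xi)$ equals $\frac13$ for six nonzero $\xi$ and $0$ for the other two. It follows that $h=\frac43\theta$.

On the other hand, $H\le\frac13\eps$ by Lemma \ref{error}, and $\kappa\le\frac43\mu-\frac23\delta+\frac29\eps$ by Lemma \ref{cross}. Eqn.~\eqref{balance} therefore gives
\[
\frac43\theta=\delta+H+\kappa-\eps\le\frac13\delta+\frac43\mu\le\frac43\theta-\frac16\theta^2 .
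\]
Hence $\theta=0$ and $\delta=0$.

\medskip
In all cases we have shown that $\delta=0$. In view of Lemma \ref{reduce}, the proof of Theorem \ref{point} is complete.

\section{O'Nan configurations in nonclassical unitals}

We now come to Piper's conjecture.

\begin{thm}\label{piper}
Let $\cU$ be a nonclassical unital in $\PG(2,q^2)$, $q>2$.
\begin{enumerate}
\item[(a)] If $\cU$ is not an ovoidal Buekenhout-Metz unital, then every point of $\cU$ is contained in an O'Nan configuration.
\item[(b)] If $\cU$ is an ovoidal Buekenhout-Metz unital, then the special point is the only point of $\cU$ contained in no O'Nan configuration.
\end{enumerate}
In particular, a unital in $\PG(2,q^2)$ is classical if and only if it has no O'Nan configuration.
\end{thm}
\begin{proof}
Part (a) is immediate from Theorem \ref{point}. For (b), let $P$ be the special point, which lies in no O'Nan configuration by Lemma \ref{special}. Suppose that a second point $P'$ of $\cU$ has the same property. By Theorem \ref{point}, any secant through $P'$ other than $PP'$ meets $\cU$ in a Baer subline. Then $\cU$ is classical by Theorem \ref{onemore}, a contradiction. The last assertion follows from (a), (b) and the result of O'Nan \cite{ON}.
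\end{proof}

The last assertion also holds for $q=2$, since every unital in $\PG(2,4)$ is classical. O'Nan configurations depend only on the design and not on its embedding, so Lemma \ref{special} and Theorems \ref{point} and \ref{piper} have the following consequence.

\begin{cor}\label{iso}
Let $\cU$ and $\cU'$ be unitals in $\PG(2,q^2)$, $q>2$, that are isomorphic as designs. If $\cU$ is an ovoidal Buekenhout-Metz unital, then so is $\cU'$. If $\cU$ is classical, then so is $\cU'$.
\end{cor}

The classical case of Corollary \ref{iso} is a theorem of Korchm\'aros, Siciliano and Sz\H{o}nyi \cite{KSS}, of which we obtain a new proof. For the unitals arising from elliptic quadrics, the embedding was shown to be unique by Korchm\'aros and Siciliano \cite{KS}.

\section{Conclusion}

Feng and Li \cite{FL} gave evidence for Piper's conjecture by exhibiting O'Nan configurations in the known nonclassical unitals in $\PG(2,q^2)$. We have proved the conjecture for every unital in this plane, and we have determined exactly which points are contained in an O'Nan configuration. As a result, the question whether all unitals in $\PG(2,q^2)$ are ovoidal Buekenhout-Metz unitals is equivalent to the question whether each of them has a point contained in no O'Nan configuration. Our argument depends on the field coordinates of the plane. It does not settle Piper's conjecture for unitals in non-Desarguesian planes or for abstract unitals.

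\end{document}
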